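\documentclass[]{elsarticle}
\usepackage{amssymb, amsthm, enumerate, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{}[thm]
\newenvironment{subproof}{\begin{proof}[Subproof.]}{\end{proof}}

\DeclareMathOperator{\Grid}{Grid}
\newcommand{\tangle}{{\mathcal T}}
\newcommand{\chords}{{\mathcal C}}

\begin{document}
\title{Flowers, chords, and patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern is a graph made of layers, in which consecutive layers are joined by a matching, a co-matching, or a half-graph, and any other two layers are joined completely or not at all. Duron, M\"ahlmann, and Toru\'nczyk asked whether a class of graphs with no large induced pattern must have bounded rank-width. We show that, for every $\varepsilon>0$, there is such a class with arbitrarily large $n$-vertex members of rank-width at least $n^{1-\varepsilon}$. The same construction gives permutation classes that have tree-width at least $n^{1-\varepsilon}$ but do not have the long path property.
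\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The induced subgraphs that are unavoidable in graphs of large shrub-depth were determined by M\"ahlmann \cite{mahlmann}. They are flipped half-graphs and flipped disjoint unions of long paths. Boja\'nczyk and Ohlmann \cite{bo} found sixteen tree-like families that play the same role for linear clique-width among graphs of bounded clique-width. For clique-width itself, or equivalently for rank-width, no such list is known. However, many of the known minimal hereditary classes of unbounded clique-width have a common shape; see Lozin \cite{lozin}, Collins, Foniok, Korpelainen, Lozin, and Zamaraev \cite{collins}, and Brignall and Cocks \cite{bc}. Their members consist of a long sequence of large layers, with a simple rule for the edges between consecutive layers.

Duron, M\"ahlmann, and Toru\'nczyk \cite{dmt} call graphs of this shape ``patterns''. Patterns are central to their recent proof that every hereditary $2$-well-quasi-ordered class has bounded clique-width, which completed the proof of Pouzet's conjecture for graphs. They show that such a class is ``pattern-free'', that is, it has no large induced patterns. They also show that every pattern-free class is monadically dependent and satisfies a strong separator lemma. The last step of their argument appeals to well-quasi-ordering a second time, and they ask whether this is necessary: \emph{does every pattern-free class have bounded rank-width?} As they report, Brignall has shown that a pattern-free class need not be $2$-well-quasi-ordered, so the question is not settled by their theorem.

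In this paper we show that the answer is no, and that it fails by almost as much as it could. Our main result, Theorem \ref{main}, says that for every $\varepsilon>0$ there is a hereditary class of bipartite graphs that contains no large pattern with $15$ layers, and that has arbitrarily large $n$-vertex members of rank-width at least $n^{1-\varepsilon}$. Of course, no $n$-vertex graph has rank-width greater than $n$.

There is a parallel problem for permutations. Jel\'inek, Opler, and Pek\'arek \cite{jop1,jop2} introduced the ``long path property'' of a permutation class in their work on the complexity of pattern matching. They proved that a class with this property has unbounded tree-width, and indeed that its tree-width grows at least as fast as $\sqrt n$. As far as we know, it has remained open whether every class of unbounded tree-width has the long path property. Theorem \ref{mainperm} shows that a class without the property can have tree-width $n^{1-\varepsilon}$. Readers who are interested only in graphs may skip the unnumbered subsections, which deal with permutations.

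Our argument has some resemblance to the work of Clark and Whittle \cite{cw} on the $k$-separations of a connectivity system, which extends that of Oxley, Semple, and Whittle \cite{osw}. They organise crossing separations into ``flowers'', prove that, in a robust tangle, the non-trivial separations ``conform'' with a maximal flower, and assemble the flowers into a tree. We do not apply their theorems, but our graphs can be described in terms of a tree of flowers. The intervals of a half-graph form flowers, and we prove that every separation of low order conforms with these flowers, even after the half-graph has been perturbed by an arbitrary matching of ``chords''. This reduces the search for a tangle to a problem about counting edges. We then choose a tree of flowers, each with boundedly many petals, and route the chords along its branches. There are enough chords to create a robust tangle of very large order. On the other hand, a large pattern would have to follow a branch of the tree, and the chords lead from one branch to at most one other.

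Several ingredients of the construction have precedents. Graphs of unbounded clique-width defined by the digits of integers appear in Lozin, Razgon, and Zamaraev \cite{lrz}. Hickingbotham, Illingworth, Mohar, and Wood \cite{himw} showed that a chord diagram with few crossings can have large tree-width. Using a linear order to hide a long path is in the spirit of the spirals studied by Brignall, Engen, and Vatter \cite{bev}. The rule that defines our chords is a variant of the rule of the Chinese rings puzzle \cite{hanoi}.

The number of layers in the patterns that we exclude is fixed, but the size of the layers grows as $\varepsilon$ tends to zero. We do not know whether excluding patterns of a fixed size forces the rank-width to be $O(n^{1-c})$ for some $c>0$.

Section \ref{basics} recalls the definitions that we need. In Section \ref{conf} we prove the conformity theorem for half-graphs with chords. Section \ref{treeflow} describes the tree of flowers and the chords, and constructs the tangle. In Section \ref{zones} we study long sequences of vertices that run in parallel, and prove Theorem \ref{four}, which confines a connected family of such sequences to four regions. The main theorem is proved in Section \ref{mainone}.

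\section{Connectivity systems, tangles, and patterns}
\label{basics}

We write $[m]$ for $\{1,\ldots,m\}$. A \textit{connectivity system} is a pair $(E,\lambda)$, where $E$ is a finite set and $\lambda$ is an integer-valued function such that $\lambda(X)=\lambda(E-X)$ and $\lambda(X)+\lambda(Y)\geq \lambda(X\cup Y)+\lambda(X\cap Y)$ for all $X,Y\subseteq E$. A set $X$ is \textit{$k$-separating} if $\lambda(X)\leq k$. The \textit{branch-width} of $(E,\lambda)$ is the least $k$ for which there is a cubic tree with leaf set $E$ such that the set of leaves on either side of each edge is $k$-separating.

A graph $G$ with vertex set $V$ gives rise to two connectivity systems on $V$. For $X\subseteq V$, let $\partial_G(X)$ be the number of edges with exactly one end in $X$. Let $\rho_G(X)$ be the rank over $GF(2)$ of the \textit{cut matrix} of $X$, which is the submatrix of the adjacency matrix with rows $X$ and columns $V-X$. The \textit{rank-width} of $G$ is the branch-width of $(V,\rho_G)$. Oum and Seymour \cite{os} proved that rank-width is at most clique-width, and that clique-width is bounded by a function of rank-width.

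A collection $\tangle$ of subsets of $E$ is a \textit{tangle of order $k$} in $(E,\lambda)$ if:
\begin{enumerate}
 \item[(T1)] every member of $\tangle$ is $(k-1)$-separating;
 \item[(T2)] if $X$ is $(k-1)$-separating, then $X$ or $E-X$ is in $\tangle$;
 \item[(T3)] $E$ is not the union of three members of $\tangle$; and
 \item[(T4)] no member of $\tangle$ has $|E|-1$ elements.
\end{enumerate}
As in \cite{cw}, the tangle is \textit{robust} if $E$ is not the union of eight members of $\tangle$. We need only the easy half of the duality between tangles and branch-width \cite{ggrw,rs10}.

\begin{lemma}
\label{duality}
A connectivity system with a tangle of order $k$ has branch-width at least $k$.
\end{lemma}

A partition $(P_1,\ldots,P_t)$ of $E$ is a \textit{$k$-flower} with \textit{petals} $P_1,\ldots,P_t$ if each petal, and each union of two cyclically consecutive petals, is $k$-separating. In \cite{cw} the petals must also be large with respect to a given tangle, but we shall not need this.

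The next definitions are from \cite{dmt}. An \textit{$(m,r)$-pattern} is a graph with vertex set $[m]\times [r]$ whose \textit{layers} $L_j=[m]\times\{j\}$ satisfy the following.
\begin{enumerate}
 \item[(P1)] Each layer is a clique or an independent set.
 \item[(P2)] If $|j-j'|>1$, then either all or none of the possible edges between $L_j$ and $L_{j'}$ are present.
 \item[(P3)] For each $j\in [r-1]$, there is a relation ${\sim}\in\{=,\neq,\leq,\geq,<,>\}$ such that $(i,j)$ is adjacent to $(i',j+1)$ if and only if $i\sim i'$.
\end{enumerate}
Note that, for $I\subseteq [m]$, the set $I\times [r]$ induces a copy of an $(|I|,r)$-pattern. A class of graphs is \textit{pattern-free} if, for some $m$ and $r$, no member has an induced subgraph isomorphic to an $(m,r)$-pattern.

\subsection*{Permutations}
We identify a permutation $\pi$ with the set of points $(i,\pi(i))$ in the plane. It \textit{contains} a permutation $\sigma$ if some subset of its points is ordered, horizontally and vertically, in the same way as the points of $\sigma$. A \textit{permutation class} is a set of permutations that is closed under containment. In the \textit{incidence graph} of $\pi$, two points are adjacent when their first coordinates or their second coordinates are consecutive. The \textit{tree-width} of $\pi$ is the tree-width of this graph.

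A \textit{monotone gridding matrix} is a matrix $\mathcal M$ in which each entry is ``empty'', ``increasing'', or ``decreasing''. Its non-empty entries are its \textit{cells}. The class $\Grid(\mathcal M)$ consists of the permutations that can be cut by horizontal and vertical lines into an array of rectangles, of the same shape as $\mathcal M$, so that the points in each rectangle are as the corresponding entry prescribes. In the \textit{cell graph} of $\mathcal M$, two cells are adjacent if they share a row or column and no cell lies between them. A class has the \textit{long path property} \cite{jop1,jop2} if it contains classes $\Grid(\mathcal M)$ whose cell graphs are arbitrarily long paths.

\section{Conformity}
\label{conf}

Let $n$ be a positive integer, and let $W=\{0,1,\ldots,n-1\}$. An \textit{arc} is a set of consecutive elements of $W$. A \textit{break} of a set $X\subseteq W$ is a pair $\{u,u+1\}\subseteq W$ with exactly one element in $X$. Let $L$ be the \textit{half-graph} on $W$, in which an even element $u$ and an odd element $v$ are adjacent if and only if $u<v$, and there are no other edges.

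\begin{lemma}
\label{arcs}
Every arc is $2$-separating in $(W,\rho_L)$. If $X\subseteq W$ has $b$ breaks, then $\rho_L(X)\leq b+2$.
\end{lemma}

\begin{proof}
Two elements of the same parity that lie in an arc contained in $X$ have the same neighbours in $W-X$. Thus each maximal arc of $X$ contributes at most two distinct rows to the cut matrix. The lemma follows, since $X$ has at most $b/2+1$ maximal arcs.
\end{proof}

Thus every partition of $W$ into arcs, taken in their natural order, is a $2$-flower in $(W,\rho_L)$. We now perturb $L$. A \textit{chord set} is a set $\chords$ of pairwise disjoint two-element subsets of $W$, called \textit{chords}, such that the two elements of a chord have opposite parity and are not consecutive. We associate two graphs on $W$ with $\chords$. The graph $G(\chords)$ is obtained from $L$ by reversing the adjacency of the two elements of each chord. The edges of the graph $H(\chords)$ are the chords and the pairs $\{u,u+1\}$. Note that $G(\chords)$ is bipartite, and that $H(\chords)$ has maximum degree at most three.

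The chords may destroy the flowers of $L$. The next theorem says that they cannot create any essentially new separations: a separation of low order is still a union of few arcs.

\begin{thm}
\label{conform}
Let $\chords$ be a chord set, let $G=G(\chords)$, and let $H=H(\chords)$. If $X\subseteq W$ and $\rho_G(X)\leq k$, then $X$ has at most $12k+12$ breaks, and at most $13k+14$ chords have exactly one element in $X$. Hence $\partial_H(X)\leq 25k+26$.
\end{thm}

\begin{proof}
Suppose that $X$ has $b$ breaks, and that $s$ chords have exactly one element in $X$.

\begin{claim}
\label{breaks}
$b\leq 12k+12$.
\end{claim}

\begin{subproof}
Classify the breaks according to the parity of their smaller element, and according to whether their even element is in $X$. Some class contains at least $b/4$ breaks. Up to switching $X$ and $W-X$, we may assume that the even elements of these breaks are in $X$. The breaks in this class are pairwise disjoint, so each is joined by a chord to at most two others. Hence we can choose $t\geq b/12$ of them, no two of which are joined by a chord. As no break is a chord, there are no chords at all among their $2t$ elements.

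Let $u_1<\cdots<u_t$ be the even elements, and let $v_1<\cdots<v_t$ be the odd elements, of the chosen breaks. Then $u_i$ is adjacent to $v_j$ in $G$ when $i<j$, and is not adjacent to $v_j$ when $i>j$. Moreover, either all or none of the pairs $u_iv_i$ are edges. In both cases the corresponding submatrix of the cut matrix has rank at least $t-1$. Thus $t\leq k+1$, as required.
\end{subproof}

The sum of the cut matrices of $X$ in $G$ and in $L$ has exactly $s$ non-zero entries, no two of which share a row or column. It therefore has rank $s$. By Lemma \ref{arcs} and \ref{breaks}, we have $s\leq \rho_G(X)+\rho_L(X)\leq k+b+2\leq 13k+14$. The theorem follows because $\partial_H(X)=b+s$.
\end{proof}

\subsection*{Permutations}
Let $\chords$ be a chord set, and let $\varphi$ be the involution of $W$ that exchanges the two elements of each chord and fixes all other elements. Let $\pi(\chords)$ be the permutation whose $2n$ points are
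\[ (2u,\,2u)\quad\text{and}\quad (2u+1,\,2\varphi(u)+1),\qquad\text{for } u\in W. \]

\begin{lemma}
\label{minor}
The graph $H(\chords)$ is a minor of the incidence graph of $\pi(\chords)$.
\end{lemma}

\begin{proof}
For each $u\in W$, contract the edge between the points with first coordinates $2u$ and $2u+1$, and call the resulting vertex $u$. The horizontal order provides an edge from $u$ to $u+1$. If $\varphi(u)\neq u$, then the edge between $(2u+1,2\varphi(u)+1)$ and $(2\varphi(u),2\varphi(u))$ joins $u$ to $\varphi(u)$.
\end{proof}

\section{A tree of flowers}
\label{treeflow}

For the remainder of the paper, $K$ is an odd integer with $K\geq 3$, and $q=3K$. A \textit{digit} is an element of $\{0,1,\ldots,q-1\}$, and a \textit{string} is a finite sequence of digits. We write $|p|$ for the length of a string $p$, and $p(i)$ for its digit in position $i$. Let $d$ be a positive integer, and let $n=q^d$. A \textit{word} is a string of length $d$. We identify the words with the elements of $W=\{0,\ldots,n-1\}$ by reading them in base $q$, with the most significant digit first.

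For a string $p$ with $|p|\leq d$, let $W_p$ be the set of words that begin with $p$. This set is an arc. If $|p|<d$, then the arcs $W_{p0},\ldots,W_{p(q-1)}$, together with $W-W_p$ when it is non-empty, are the petals of a $2$-flower in $(W,\rho_L)$. Thus the strings form a tree that has a flower with at most $q+1$ petals at each internal vertex.

We next define the chords. A digit is \textit{marked} if it is not divisible by $3$. For a string $p$, let $\mu(p)$ be the last position of $p$ that holds a marked digit, with $\mu(p)=0$ if there is none. Let $\alpha_1$ be the involution on the digits that exchanges $0$ with $1$, $2$ with $3$, and so on, and fixes $q-1$. Let $\alpha_2$ be the involution that fixes $0$, and exchanges $1$ with $2$, $3$ with $4$, and so on. Note that any two consecutive digits are exchanged by $\alpha_1$ or by $\alpha_2$.

Let $p$ be a string, and let $i=\mu(p)$. If $i\leq 1$, we set $\varphi(p)=p$. Otherwise, let $t\in\{1,2\}$ be the residue of $p(i)$ modulo $3$, and let $\varphi(p)$ be obtained from $p$ by applying $\alpha_t$ to the digit in position $i-1$. In short, the last marked digit operates on the digit before it.

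\begin{lemma}
\label{invol}
Let $p$ be a string. Then $p$ and $\varphi(p)$ agree except possibly in position $\mu(p)-1$. Moreover, $\mu(\varphi(p))=\mu(p)$ and $\varphi(\varphi(p))=p$. The pairs $\{u,\varphi(u)\}$, where $u\in W$ and $\varphi(u)\neq u$, form a chord set.
\end{lemma}

\begin{proof}
The map $\varphi$ does not alter the last marked digit or any later digit, so the first three assertions hold. If $u$ is a word with $\varphi(u)\neq u$, then the integers $u$ and $\varphi(u)$ differ by $q^{d-\mu(u)+1}$, which is odd and greater than one.
\end{proof}

Let $\chords$ be this chord set. We write $G_d$ and $H_d$ for $G(\chords)$ and $H(\chords)$. Our goal in this section is to find a tangle of large order in $G_d$. The first step is to show that a walk in $H_d$ can change any one digit while hardly disturbing the others.

\begin{lemma}
\label{walk}
Let $u$ be a word, and let $i\in [d]$ with $i\geq\mu(u)$. Let $u'$ be a word that is obtained from $u$ by changing the digit in position $i$ by one. Then $H_d$ has a walk from $u$ to $u'$ such that every word $v$ on the walk satisfies:
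\begin{enumerate}
 \item[(i)] $v(j)=u(j)$ for all $j<i$;
 \item[(ii)] $v(i)\in\{u(i),u'(i)\}$; and
 \item[(iii)] $\lfloor v(j)/3\rfloor=\lfloor u(j)/3\rfloor$ for all $j>i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d-i$. If $i=d$, then $u$ and $u'$ are consecutive integers, so they are adjacent. Assume that $i<d$, and choose $t\in\{1,2\}$ such that $\alpha_t$ exchanges $u(i)$ and $u'(i)$. Let $w$ and $w'$ be obtained from $u$ and $u'$, respectively, by adding $t$ to the digit in position $i+1$. As $i\geq \mu(u)$, the digit $u(i+1)$ is divisible by $3$. Thus $t$ applications of the induction hypothesis give a walk from $u$ to $w$ that satisfies (i)--(iii). In the same way, there is such a walk from $w'$ to $u'$. Now $\mu(w)=i+1$, and $w(i+1)$ has residue $t$ modulo $3$, so $\varphi(w)=w'$. Hence the two walks are joined by a chord.
\end{proof}

Let $Q$ be the $d$-dimensional grid with vertex set $\{0,\ldots,K-1\}^d$, in which two vertices are adjacent if they differ in exactly one coordinate, and differ there by one. For a vertex $x$ of $Q$, the \textit{fibre} $F_x$ is the set of words $u$ such that $\lfloor u(i)/3\rfloor=x_i$ for all $i\in [d]$. The $K^d$ fibres partition $W$. Each has $3^d$ elements, exactly one of which has no marked digit.

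\begin{cor}
\label{fibres}
Every fibre induces a connected subgraph of $H_d$. If $x$ and $x'$ are adjacent in $Q$, then $H_d$ has an edge between $F_x$ and $F_{x'}$.
\end{cor}

\begin{proof}
Let $u$ be a word with a marked digit. By Lemma \ref{walk}, we can decrease its last marked digit by one using a walk within its fibre. By repeating this we reach the word of the fibre that has no marked digit.

Now suppose that $x'$ is obtained from $x$ by increasing $x_i$ by one. Let $u(i)=3x_i+2$, and let $u(j)=3x_j$ for $j\neq i$. Let $u'$ be obtained from $u$ by increasing $u(i)$ by one. Then Lemma \ref{walk} gives a walk from $u\in F_x$ to $u'\in F_{x'}$ that is contained in $F_x\cup F_{x'}$.
\end{proof}

A subset of $W$ is \textit{light} if it meets fewer than $K^d/20$ fibres. Let
\[ \theta=\frac{K^{d-1}}{100d}. \]

\begin{lemma}
\label{light}
If $X\subseteq W$ and $\partial_{H_d}(X)\leq\theta$, then $X$ or $W-X$ is light.
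\end{lemma}

\begin{proof}
Partition the vertices of $Q$ into sets $A$, $B$, and $C$, where $x\in A$ if $F_x\subseteq X$, and $x\in B$ if $F_x\subseteq W-X$. Let $e$ be the number of edges of $Q$ between $A$ and $B$. By Corollary \ref{fibres}, each member of $C$, and each of these $e$ edges, accounts for a different edge of $H_d$ that leaves $X$. Thus $|C|+e\leq\theta$. As $Q$ has maximum degree at most $2d$, it follows that $\partial_Q(A)\leq e+2d|C|\leq 2d\theta$.

For $x\in A$ and $y\notin A$, consider the shortest path in $Q$ from $x$ to $y$ that corrects the coordinates in the order $1,2,\ldots,d$. If this path uses a given edge in direction $i$, then $y_1,\ldots,y_{i-1}$ and $x_{i+1},\ldots,x_d$ are determined by that edge. Hence each edge lies on at most $K^{d+1}$ of the paths. Every one of the paths uses an edge that leaves $A$, so
\[ |A|\,(K^d-|A|)\leq 2d\theta K^{d+1}=K^{2d}/50. \]
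Therefore $|A|<K^d/40$ or $|A|>39K^d/40$. In the first case $X$ meets $|A|+|C|<K^d/40+K^d/100$ fibres, so $X$ is light. In the second case $W-X$ is light.
\end{proof}

\begin{thm}
\label{bigtangle}
Let $k$ be a positive integer with $k\leq K^{d-1}/(2600d)$. Then the light sets $X$ with $\rho_{G_d}(X)<k$ form a robust tangle of order $k$ in $(W,\rho_{G_d})$. In particular, $G_d$ has rank-width at least $k$.
\end{thm}

\begin{proof}
Property (T1) is immediate. If $\rho_{G_d}(X)\leq k-1$, then $\partial_{H_d}(X)\leq 25k+1\leq 26k\leq\theta$ by Theorem \ref{conform}, so (T2) follows from Lemma \ref{light}. Eight light sets cannot meet all of the fibres, so (T3) and robustness hold. A set with $n-1$ elements meets every fibre, so (T4) holds. The last assertion follows from Lemma \ref{duality}.
\end{proof}

\subsection*{Permutations}
We write $\pi_d$ for $\pi(\chords)$. We use the following well-known fact \cite{rs2}. If a graph has tree-width $t$, and $T$ is a set of its vertices, then its vertex set is the union of sets $U$ and $U'$ such that $|U\cap U'|\leq t+1$, no edge joins $U-U'$ to $U'-U$, and each of $U-U'$ and $U'-U$ contains at most $2|T|/3$ members of $T$.

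\begin{cor}
\label{bigtw}
The tree-width of $\pi_d$ is greater than $K^{d-1}/(300d)-1$.
\end{cor}

\begin{proof}
By Lemma \ref{minor}, it suffices to prove the bound for the tree-width $t$ of $H_d$. Assume towards a contradiction that $3(t+1)\leq\theta$. Let $T$ consist of one word from each fibre, and choose $U$ and $U'$ as above. Every edge that leaves $U$ has an end in $U\cap U'$, so $\partial_{H_d}(U)\leq 3(t+1)\leq\theta$. But each of $U$ and $W-U$ contains at least $K^d/3-(t+1)\geq K^d/4$ members of $T$. Thus neither is light; a contradiction of Lemma \ref{light}.
\end{proof}

\section{Strands and zones}
\label{zones}

In this section we show that the chords cannot carry a large set of words very far in parallel. It is important that none of the bounds depends on $d$.

Since the flowers of our tree have boundedly many petals, a large set of words must be spread out along a branch. The next lemma uses such a branch to build a nested sequence of separations, with the property that a chord crosses at most one of them. It may be seen as an explicit counterpart, for our graphs, of the separator lemma of \cite{dmt}.

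\begin{lemma}
\label{levels}
Let $N$ be a positive integer, and let $S$ be a set of at least $q^{2N^2}$ words. Then there is an integer-valued function $\ell$ on $W$ such that:
\begin{enumerate}
 \item[(i)] $|\ell(u)-\ell(\varphi(u))|\leq 1$ for all $u\in W$;
 \item[(ii)] $W$ can be partitioned into at most four arcs, on each of which $\ell$ is monotone; and
 \item[(iii)] $\ell$ takes at least $N$ distinct values on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \textit{comb} of length $t$ is a sequence $(p_i,x_i)_{i=1}^t$, where each $p_i$ is a string that is a proper prefix of $p_j$ for all $j>i$, and each $x_i$ is a member of $S\cap W_{p_i}$ that is not in $W_{p_j}$ for any $j>i$. Every subsequence of a comb is a comb.

\begin{claim}
\label{comb}
There is a comb of length $2N^2$.
\end{claim}

\begin{subproof}
Let $S_1=S$. Suppose that $S_i$ has been defined and has at least two members. Let $p_i$ be the longest common prefix of these members. The digit that follows $p_i$ divides $S_i$ into at least two and at most $q$ non-empty classes. Let $S_{i+1}$ be a largest class, and choose $x_i\in S_i-S_{i+1}$. Then $|S_{i+1}|\geq |S_i|/q$, so the process continues for at least $2N^2$ steps, and it produces a comb.
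\end{subproof}

\begin{claim}
\label{twocases}
There is a comb $(p_i,x_i)_{i=1}^N$ such that either
\begin{enumerate}
 \item[(I)] $\mu(p_1)=\cdots=\mu(p_N)$; or
 \item[(II)] $\mu(p_{i+1})\geq |p_i|+2$ for all $i\in [N-1]$.
\end{enumerate}
\end{claim}

\begin{subproof}
Along the comb given by \ref{comb}, the numbers $\mu(p_i)$ are non-decreasing. If some value occurs at least $N$ times, then we obtain (I). Otherwise we may pass to a comb of length $2N$ along which they are strictly increasing. Then $\mu(p_{i+1})>|p_i|$ for each $i$, since otherwise $\mu(p_{i+1})=\mu(p_i)$. Hence $\mu(p_{i+2})\geq |p_{i+1}|+1\geq |p_i|+2$, and we obtain (II) by keeping every second term.
\end{subproof}

In case (I), let $p_i'=\varphi(p_i)$, and in case (II), let $p_i'=p_i$. In case (I), the map $\varphi$ makes the same change to all of the strings $p_i$. Thus, in both cases, $p_i'$ is a prefix of $p_{i+1}'$, and either $p_i'=p_i$ for all $i$, or $W_{p_1}$ and $W_{p_1'}$ are disjoint. Let $B_i=W_{p_i}\cup W_{p_i'}$, so that $B_1\supseteq B_2\supseteq\cdots\supseteq B_N$.

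\begin{claim}
\label{nested}
If $i\in [N-1]$ and $u\in B_{i+1}$, then $\varphi(u)\in B_i$.
\end{claim}

\begin{subproof}
Consider case (II). Here $u$ begins with $p_{i+1}$, so $\mu(u)\geq\mu(p_{i+1})\geq |p_i|+2$. By Lemma \ref{invol}, the words $u$ and $\varphi(u)$ agree in their first $|p_i|$ positions, so $\varphi(u)\in W_{p_i}$.

Consider case (I). By Lemma \ref{invol}, the roles of the strings $p_j$ and $p_j'$ are symmetric, so we may assume that $u$ begins with $p_{i+1}$. If $\mu(u)>|p_{i+1}|$, then $\mu(u)\geq |p_i|+2$, and again $\varphi(u)\in W_{p_i}$. Otherwise the last marked digit of $u$ is the last marked digit of $p_{i+1}$, or neither has a marked digit. Then $\varphi(u)$ begins with $\varphi(p_{i+1})=p_{i+1}'$, so $\varphi(u)\in B_{i+1}\subseteq B_i$.
\end{subproof}

Let $\ell(u)$ be the number of sets $B_i$ that contain $u$. By \ref{nested}, we have $\ell(\varphi(u))\geq\ell(u)-1$ for all $u$. As $\varphi$ is an involution, this proves (i). The arcs $W_{p_i}$ are nested, as are the arcs $W_{p_i'}$, and these two families are either equal or lie in disjoint arcs. Thus, as we move along $W$, the function $\ell$ rises and falls at most twice, which proves (ii). Finally, $\ell(x_i)=i$ for all $i\in [N]$, so (iii) holds.
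\end{proof}

A \textit{strand} of length $m$ is a sequence $y=(y_1,\ldots,y_m)$ of distinct words. A \textit{system} is a finite list of strands that have the same length. We \textit{thin} a system by restricting all of its strands to a common set of indices. A system is \textit{homogeneous} if its length is at least three and the following hold for all strands $y$ and $z$, including the case $y=z$.
\begin{enumerate}
 \item[(H1)] The terms of $y$ all have the same parity.
 \item[(H2)] The truth of each of the statements $y_i<z_j$, \ $y_i=z_j$, and $\varphi(y_i)=z_j$ depends only on whether $i<j$, $i=j$, or $i>j$.
\end{enumerate}
By Ramsey's theorem, for all $s$ and all $m\geq 3$, every system of $s$ strands whose length is large enough in terms of $s$ and $m$ can be thinned to a homogeneous system of length $m$.

Let $y$ and $z$ be strands of a homogeneous system. We say that they are \textit{matched} if $\varphi(y_i)=z_i$ for all $i$. They are \textit{interlaced} if either $y_i<z_j$ and $z_i<y_j$ whenever $i<j$, or $y_i>z_j$ and $z_i>y_j$ whenever $i<j$. They are \textit{separated} if every term of one is less than every term of the other.

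\begin{lemma}
\label{homog}
Let $y$ and $z$ be strands of a homogeneous system.
\begin{enumerate}
 \item[(i)] If $i\neq j$, then $z_j\neq y_i$ and $z_j\neq\varphi(y_i)$.
 \item[(ii)] The strands $y$ and $z$ are either interlaced or separated.
 \item[(iii)] Being interlaced is an equivalence relation on the strands.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails with $i<j$, then (H2) gives $z_2=z_3$, and if it fails with $i>j$, then (H2) gives $z_1=z_2$. Both are impossible, so (i) holds.

By (H2), every strand is strictly monotone. Suppose that $y$ and $z$ are not interlaced. By (i) and (H2) we may assume, up to switching $y$ and $z$, that $y_i<z_j$ whenever $i\neq j$. As $y_2$ lies between $y_1$ and $y_3$, we also have $y_2<z_2$. Hence $y_i<z_j$ for all $i$ and $j$, and (ii) holds.

The relation in (iii) is clearly reflexive and symmetric. Suppose that $z$ is interlaced with both $y$ and $w$. The terms $z_1,y_2,z_3$ occur in this order or its reverse, and so do $z_1,w_2,z_3$. Thus the first alternative in the definition holds for both pairs if $z$ is increasing, and the second holds for both if $z$ is decreasing. In the former case $y_1<z_2<w_3$ and $w_1<z_2<y_3$, so $y$ and $w$ are interlaced by (H2). The latter case is symmetric.
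\end{proof}

The equivalence classes in Lemma \ref{homog}(iii) are the \textit{zones} of the system. Note that they are not changed by thinning to a length of at least three. Call two strands \textit{linked} if they are matched or interlaced. A homogeneous system is \textit{connected} if the graph on its strands that is defined by this relation is connected.

\begin{thm}
\label{four}
For every positive integer $s$ there is an integer $m_0$, depending only on $q$ and $s$, such that every connected homogeneous system with $s$ strands and length at least $m_0$ has at most four zones.
\end{thm}

\begin{proof}
Let $N=4s\cdot 4^s$, and let $m_0=q^{2N^2}$. Choose a strand $x$, and apply Lemma \ref{levels} to the set of its terms, to obtain a function $\ell$ and a partition of $W$ into at most four arcs. Thin the system to length $N$ so that the values $\ell(x_i)$ are distinct. By the pigeonhole principle, we can thin it further, to length $4s$, so that each strand has all of its terms in a single arc of the partition. Now $x$ is monotone, and $\ell$ is monotone on the arc that contains $x$. Hence we may assume, by possibly reversing the order of the indices, that
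\[ \ell(x_1)<\ell(x_2)<\cdots<\ell(x_{4s}). \]

\begin{claim}
\label{drift}
If a strand $z$ can be reached from $x$ by $t$ links, then $\ell(x_{i-t})\leq \ell(z_i)\leq\ell(x_{i+t})$ whenever $t<i\leq 4s-t$.
\end{claim}

\begin{subproof}
This is trivial when $t=0$. Assume that $t>0$, that $z$ is linked to a strand $y$ for which the assertion holds with $t-1$ in place of $t$, and that $t<i\leq 4s-t$. If $y$ and $z$ are matched, then $|\ell(z_i)-\ell(y_i)|\leq 1$ by Lemma \ref{levels}(i). The assertion follows because the values $\ell(x_j)$ are strictly increasing integers.

Suppose that $y$ and $z$ are interlaced. Then $z_i$ lies between $y_{i-1}$ and $y_{i+1}$, which belong to an arc on which $\ell$ is monotone. Thus $\ell(z_i)$ lies between $\ell(y_{i-1})$ and $\ell(y_{i+1})$. By the induction hypothesis, both of these numbers lie between $\ell(x_{i-t})$ and $\ell(x_{i+t})$, as required.
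\end{subproof}

As the system is connected, every strand $z$ can be reached from $x$ by at most $s-1$ links. Hence, by \ref{drift}, we have $\ell(z_s)<\ell(x_{2s})<\ell(z_{3s})$. Now let $y$ and $z$ be strands that lie in the same arc of the partition. Then $\ell(y_s)<\ell(z_{3s})$ and $\ell(z_s)<\ell(y_{3s})$. Since $\ell$ is monotone on that arc, either $y_s<z_{3s}$ and $z_s<y_{3s}$, or both of these inequalities are reversed. Thus $y$ and $z$ are not separated, so they are in the same zone by Lemma \ref{homog}(ii). Therefore there are at most four zones.
\end{proof}

\section{Proof of the main theorem}
\label{mainone}

It remains to show that a pattern with many layers would need more than four zones. The reason is that a zone holds only a few layers, as the half-graph joins any two interlaced strands of opposite parity.

\begin{lemma}
\label{nopattern}
There is an integer $m$, depending only on $K$, such that no graph $G_d$ has an induced subgraph isomorphic to an $(m,15)$-pattern.
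\end{lemma}

\begin{proof}
Let $m_0$ be given by Theorem \ref{four} with $s=15$. Choose $m$ so that every system of $15$ strands of length $m$ can be thinned to a homogeneous system of length $m_0$. Seeking a contradiction, suppose that $G_d$ contains an induced $(m,15)$-pattern. We regard its layers as strands. Thinning a pattern gives a pattern, so we may assume that the layers form a homogeneous system of length $m_0$. By (H1), each layer is \textit{even} or \textit{odd}, according to the parity of its terms. By Lemma \ref{homog}(i) and (H2), if a chord joins two layers, then those layers are matched, and each chord between them joins two terms with the same index.

\begin{claim}
\label{consec}
Consecutive layers have opposite parity and are linked.
\end{claim}

\begin{subproof}
By (P3), some but not all of the possible edges between two consecutive layers are present. As $G_d$ has no edge between words of the same parity, the layers have opposite parity. Suppose that they are not linked. Then they are separated by Lemma \ref{homog}(ii), and no chord joins them. Hence the edges between them are those of the half-graph $L$, so either all or none are present; a contradiction.
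\end{subproof}

\begin{claim}
\label{three}
A zone that contains an even layer and an odd layer contains at most three layers.
\end{claim}

\begin{subproof}
Let $y$ be an even layer and $z$ be an odd layer in the same zone. Exactly one of the inequalities $y_1<z_2$ and $y_2<z_1$ holds, and neither $\{y_1,z_2\}$ nor $\{y_2,z_1\}$ is a chord. Thus exactly one of these two pairs is an edge of $G_d$. By (P2), the layers $y$ and $z$ are consecutive. Hence every even layer of the zone is consecutive with every odd layer of the zone. The assertion follows because a complete bipartite subgraph of a path has at most three vertices.
\end{subproof}

By \ref{consec}, the system is connected, so it has at most four zones by Theorem \ref{four}. Consider one of the $13$ layers other than the first and the last. It cannot be matched with both of its neighbours, since these are disjoint. By \ref{consec}, it is therefore interlaced with a layer of the opposite parity, so its zone contains at most three layers by \ref{three}. But four such zones contain at most $12$ layers; a contradiction.
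\end{proof}

We now put the two halves of the argument together.

\begin{thm}
\label{main}
For every $\varepsilon>0$, there are an integer $m$ and a hereditary class $\mathcal G$ of bipartite graphs such that:
\begin{enumerate}
 \item[(i)] no member of $\mathcal G$ has an induced subgraph isomorphic to an $(m,15)$-pattern; and
 \item[(ii)] for infinitely many $n$, some $n$-vertex member of $\mathcal G$ has rank-width at least $n^{1-\varepsilon}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\varepsilon<1$. Choose an odd integer $K\geq 3^{1/\varepsilon}$, and let $\mathcal G$ consist of the graphs that are isomorphic to an induced subgraph of some $G_d$. Then (i) holds by Lemma \ref{nopattern}. The graph $G_d$ has $n=(3K)^d$ vertices, and its rank-width is at least $\lfloor K^{d-1}/(2600d)\rfloor$ by Theorem \ref{bigtangle}. By the choice of $K$, we have $K>(3K)^{1-\varepsilon}$. Hence the rank-width of $G_d$ is at least $n^{1-\varepsilon}$ for all sufficiently large $d$.
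\end{proof}

In particular, we have the following answer to the question of Duron, M\"ahlmann, and Toru\'nczyk.

\begin{cor}
\label{answer}
There is a hereditary pattern-free class of graphs that has unbounded rank-width, and hence unbounded clique-width.
\end{cor}

\subsection*{Permutations}
Let $\mathcal P_K$ be the class of permutations that are contained in $\pi_d$ for some $d$.

\begin{lemma}
\label{nogrid}
Let $\mathcal M$ be a monotone gridding matrix whose cell graph is a tree. If $\Grid(\mathcal M)\subseteq\mathcal P_K$, then $\mathcal M$ has at most seven cells.
\end{lemma}

\begin{proof}
Let the cells be numbered $1,\ldots,t$. Let $R$ be the bipartite graph whose vertices are the rows and columns of $\mathcal M$ that contain a cell, and in which each cell is an edge between its row and its column. Then $R$ is connected. A cycle of $R$ would give a closed walk in the cell graph that repeats no edge, so $R$ is a tree.

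We first use a standard device (see \cite{vw}) to find a large, regular member of $\Grid(\mathcal M)$. As $R$ is a tree, we can give signs $\beta_a\in\{1,-1\}$ to the columns and $\gamma_b\in\{1,-1\}$ to the rows so that a cell in column $a$ and row $b$ is increasing if and only if $\beta_a\gamma_b=1$. Let $m$ be large in terms of $q$ and $t$, and let $\eta$ satisfy $0<(m+1)t\eta<1/2$. For each cell $c$, say in column $a$ and row $b$, and for each $i\in [m]$, let the \textit{$i$th point of $c$} be
\[ \bigl(a+\beta_a(it+c)\eta,\ \ b+\gamma_b(it+c)\eta\bigr). \]
These points determine a member of $\Grid(\mathcal M)$. By hypothesis, we may identify them, preserving both orders, with points of some $\pi_d$.

Each point of $\pi_d$ has one of the forms $(2u,2u)$ and $(2u+1,2\varphi(u)+1)$. By restricting the indices $i$, we may assume that all points of any one cell have the same form. For each cell $c$, let $y^c$ and $z^c$ be obtained from the sequences of first and second coordinates of its points by halving and rounding down. Then $y^c$ and $z^c$ are strands, and they are either equal or matched. As $m$ is large, we may thin these $2t$ strands to a homogeneous system that is long enough for Theorem \ref{four}.

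By Lemma \ref{homog}(i), terms with different indices are different words, so they are ordered in the same way as the coordinates from which they came. It now follows from the choice of the points that $y^c$ and $y^{c'}$ are interlaced if and only if $c$ and $c'$ are in the same column. Similarly, $z^c$ and $z^{c'}$ are interlaced if and only if $c$ and $c'$ are in the same row. Since $R$ is connected, so is the system, and it has at most four zones by Theorem \ref{four}. Thus the cells occupy at most four columns and at most four rows. Hence the tree $R$ has at most eight vertices, and so has at most seven edges.
\end{proof}

The permutation $\pi_d$ has $2(3K)^d$ points. By combining Lemma \ref{nogrid} with Corollary \ref{bigtw}, and choosing $K$ as in the proof of Theorem \ref{main}, we obtain our last result.

\begin{thm}
\label{mainperm}
For every $\varepsilon>0$, there is a permutation class that does not have the long path property and that contains, for infinitely many $n$, an $n$-point permutation of tree-width at least $n^{1-\varepsilon}$.
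\end{thm}

\end{document}
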